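\documentclass[10pt]{llncs}
\usepackage{enumerate,amsmath,amssymb,tikz}

\newcommand{\bC}{\mathcal{C}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\bH}{\mathcal{H}}
\newcommand{\bK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}

\renewcommand{\qed}{$\Box$}
\renewenvironment{proof}
{\noindent{\bf Proof.}\ }
{\hfill\qed\par\bigskip}
\newenvironment{proofof}[1]
{\noindent{\bf Proof of #1.}\ }
{\hfill\qed\par\bigskip}

\begin{document}

\title{Counting Quantifiers on Cliques and Cycles\\ via Bipartite Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Martin, Madelaine and Stacho that
classify \emph{constraint satisfaction problems} with counting quantifiers on
cliques and on cycles.

\quad We first show, with one small gadget, that quantified $k$-colouring
($k\geq 3$) stays Pspace-complete on bipartite instances. Such an instance is
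transferred to a larger clique by adding two vertices and two colours at a time.
It is transferred to a cycle, odd or even, by subdividing its edges and
attaching paths. This replaces both the encoding of colours by sets and the
retraction gadget of the original proofs.

\quad Finally, the same instances, unchanged, show that quantified constraint
satisfaction on the reflexive $4$-cycle is Pspace-complete.
\end{abstract}

\section{Introduction}

For a fixed graph $\bH$, the \emph{constraint satisfaction problem} CSP$(\bH)$
asks whether an existentially quantified conjunction of edge atoms holds in
$\bH$. Admitting universal quantifiers as well gives the \emph{quantified}
problem QCSP$(\bH)$. On the clique $\bK_k$ these are $k$-colouring and
quantified $k$-colouring.

Between $\exists$ and $\forall$ lie the \emph{counting quantifiers}
$\exists^{\geq j}$, read as ``for at least $j$ vertices''. Martin, Madelaine and
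Stacho \cite{MMS} studied the problem $X$-CSP$(\bH)$, whose instances may use
$\exists^{\geq j}$ for every $j$ in a fixed set $X$. Their principal results are
the following classifications for cliques $\bK_n$ and cycles $\bC_n$. We prove
both in full.

\begin{theorem}[\cite{MMS}]\label{thm:cliques}
Let $n\geq 1$ and $\emptyset\neq X\subseteq\{1,\ldots,n\}$. Then $X$-CSP$(\bK_n)$
is
\begin{enumerate}[(i)]
\item in {\rm L}, if $n\leq 2$ or every member of $X$ exceeds $n/2$;
\item {\rm NP}-complete, if $n\geq 3$ and $X=\{1\}$;
\item {\rm Pspace}-complete, if $n\geq 3$ and $X$ contains either some $j$ with
$1<j<n/2$, or both $1$ and some $j\geq n/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{MMS}]\label{thm:cycles}
Let $n\geq 3$ and $\emptyset\neq X\subseteq\{1,\ldots,n\}$. Then $X$-CSP$(\bC_n)$
is
\begin{enumerate}[(i)]
\item in {\rm L}, if $n=4$, or $1\notin X$, or $n$ is even and $X$ has no member
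in $\{2,\ldots,n/2\}$;
\item {\rm NP}-complete, if $n$ is odd and $X=\{1\}$;
\item {\rm Pspace}-complete otherwise.
\end{enumerate}
\end{theorem}

The difficulty lies in the two parts (iii), which \cite{MMS} treats by separate
constructions.\footnote{Our comparisons are with the arXiv text of \cite{MMS}.
We have not examined the journal version \cite{MMSjournal}.} For
$\exists^{\geq j}$ on $\bK_{2j+1}$, sets of $j$ variables encode the vertices of
a clique of size $\binom{2j+1}{j}$. For odd cycles, the hardness of
QCSP$(\bC_n)$ is quoted. For even cycles, a retraction gadget of Feder, Hell and
Huang \cite{FHH} is lengthened to a chain of $3n/2$ copies of $\bC_n$. It is
anchored at a cycle of variables which need not be evaluated injectively, and
the degenerate evaluations require a further argument in three phases. Later
work has extended the classification \cite{MS} and developed an algebraic
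approach to counting quantifiers \cite{BH,MM}. We know of no shorter proof of
the two theorems in that work.

In Section~\ref{sec:bipartite}, we show that QCSP$(\bK_k)$ is already
Pspace-complete on instances whose graph is bipartite. This is a quantified
relative of the NP-completeness of precolouring extension on bipartite graphs
\cite{Kratochvil}; other restrictions on the instances of QCSP$(\bK_3)$ are
studied in \cite{EMPS}. Our gadget defines disequality exactly and uses no
precoloured vertices, so it needs no anchor.

In Section~\ref{sec:main}, we deduce both theorems. Bipartite instances help
because their two sides can be treated differently. In a clique, each side is
given its own spare colours, with which one witness can be padded to $j$
witnesses. In an even cycle, the colours of one side are rotated by half a turn,
after which ``different'' means ``joined by a walk of length $n/2-2$''. The same
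computation covers odd cycles.

Several ingredients are due to \cite{MMS} and are proved again here: the
criteria for membership in L, and the simulation of $\forall$ by an attached
clique or path. Padding with harmless values is used in \cite[Section~3]{MMS} on
a purpose-built template. Expressing disequality by a walk that just fails to
reach one vertex goes back to \cite{MSW} for odd cycles, and is one part of the
gadgets of \cite{FHH,MMS} for even cycles. Our contribution is the bipartite
gadget and the two reductions that start from it.

In Section~\ref{sec:reflexive}, we recover the result of \cite{MMS} on the
reflexive $4$-cycle, and in Section~\ref{sec:conclusion} we indicate where the
method stops.

\section{Preliminaries}\label{sec:prelims}

An instance of $X$-CSP$(\bH)$ is a sentence
\[
\Psi=\exists^{\geq t(x_1)}x_1\ldots\exists^{\geq t(x_m)}x_m\ \psi,
\]
where $\psi$ is a conjunction of atoms $E(x,y)$ and every \emph{threshold}
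$t(x_i)$ lies in $X$. The question is whether $\bH\models\Psi$. If $\bH$ has $n$
vertices, then $X=\{1\}$ gives CSP$(\bH)$ and $X=\{1,n\}$ gives QCSP$(\bH)$.
Depth-first evaluation puts every such problem in Pspace, and CSP$(\bH)$ is in
NP. Hardness is preserved when $X$ is enlarged.

The graph $\bD_\psi$ has the variables as vertices and the atoms as edges. An
atom $E(x,x)$ is false on $\bK_n$ and $\bC_n$, so we assume that $\bD_\psi$ has
no loops. A \emph{predecessor} of $x$ is a neighbour quantified before $x$. A
\emph{bipartite instance} comes with a partition $(U,V)$ of its variables such
that every atom has the form $E(u,v)$ with $u\in U$ and $v\in V$.

If $t\geq 1$ and $x$ is not free in $\theta$, then
$\theta\wedge\exists^{\geq t}x\,\phi$ is equivalent to
$\exists^{\geq t}x\,(\theta\wedge\phi)$. We may therefore nest conjunctions and
quantifiers freely, and restore prenex form at the end. Auxiliary variables are
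always fresh. Each of our rules for rewriting an atom or a quantifier adds a
bounded number of variables and atoms, so the resulting reductions take
polynomial time.

We use only two outside facts, both of which \cite{MMS} also uses.
\begin{enumerate}[(F1)]
\item For each $k\geq 3$, CSP$(\bK_k)$ is NP-complete \cite{GJ} and
QCSP$(\bK_k)$ is Pspace-complete \cite{BBCJK}.
\item Reachability in undirected graphs, and hence bipartiteness, can be decided
in L \cite{Reingold}.
\end{enumerate}

\subsection{Game characterisation}

As in \cite{MMS}, we read $\Psi$ as a game in which the variables are played in
the order of quantification. At $x$, \emph{Prover} (she) offers $t(x)$ distinct
vertices of $\bH$, and \emph{Adversary} (he) selects one of them as the value of
$x$. Prover wins if the final assignment satisfies $\psi$. By induction on the
number of quantifiers, she has a winning strategy exactly when
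$\bH\models\Psi$.

\section{Bipartite instances and bipartite templates}\label{sec:bipartite}

This section contains one hardness result and one algorithm. Each is used for
both cliques and cycles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.1cm,
  U/.style={circle,draw,inner sep=2pt},
  V/.style={circle,draw,fill,inner sep=2pt}]
\node[U,label=below:$x$]   (x)  at (0,0) {};
\node[V,label=below:$b_1$] (b1) at (1,0) {};
\node[U,label=below:$a_2$] (a2) at (2,0) {};
\node[V,label=below:$b_3$] (b3) at (3,0) {};
\node[U,label=below:$a_1$] (a1) at (4,0) {};
\node[V,label=below:$b_2$] (b2) at (5,0) {};
\node[U,label=below:$y$]   (y)  at (6,0) {};
\node[U,label=above:$c$]   (c)  at (3,1) {};
\draw (x)--(b1)--(a2)--(b3)--(a1)--(b2)--(y);
\draw (c)--(b1) (c)--(b2) (c)--(b3);
\end{tikzpicture}
\caption{The gadget $N(x,y)$ for $k=3$. Black vertices belong to $V$.}
\label{fig:gadget}
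\end{figure}

\begin{proposition}\label{prop:key}
For $k\geq 3$, QCSP$(\bK_k)$ is {\rm Pspace}-complete on bipartite instances.
\end{proposition}

\begin{proof}
Define
\[
N(x,y):=\forall a_1\ldots\forall a_{k-1}\ \exists b_1\ldots\exists b_k\
\exists c\ \ \nu,
\]
where $\nu$ lists the following edges (see Figure~\ref{fig:gadget}): $a_l$ is
joined to $b_i$ whenever $l\neq i$; $x$ is joined to $b_1$; $y$ is joined to
$b_2,\ldots,b_{k-1}$; and $c$ is joined to every $b_i$. We claim that on $\bK_k$
the formula $N(x,y)$ holds iff $x\neq y$.

If $x=y$, Adversary gives $a_1,\ldots,a_{k-1}$ the other $k-1$ colours. This
forces $b_i=a_i$ for $i<k$ and $b_k=x$, and no colour is left for $c$.

If $x\neq y$, Prover gives $b_k$ a colour missing from $a_1,\ldots,a_{k-1}$. It
differs from $x$ or from $y$, so she can also give it to $b_1$ or to $b_2$. Each
remaining $b_i$ has only $k-1$ neighbours besides $c$, and so can be coloured.
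Two of $b_1,\ldots,b_k$ now agree, which leaves a colour for $c$.

Thus replacing every atom $E(x,y)$ by $N(x,y)$ preserves the truth of an instance
of QCSP$(\bK_k)$. The new instance is bipartite, with $V$ consisting of all
copies of the $b_i$. Now apply (F1).
\end{proof}

\begin{proposition}\label{prop:easy-bipartite}
Let $\bH$ be $\bK_2$ or an even cycle, with $n$ vertices. If $\bH$ contains the
complete bipartite graph $\bK_{j,j}$ for every $j\in X$ with $j\leq n/2$, then
$X$-CSP$(\bH)$ is in {\rm L}.
\end{proposition}

\begin{proof}
We claim that $\bH\models\Psi$ iff $\bD_\psi$ is bipartite and every variable
with threshold above $n/2$ is the first of its component. This can be tested in
L by (F2).

Bipartiteness is clearly necessary. Moreover, the value of the first variable of
a component confines each later one to one side of $\bH$, that is, to $n/2$
vertices. Conversely, assume the conditions, and let $s$ be largest such that
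$\bH$ contains $\bK_{s,s}$. Prover makes any offer for the first variable of a
component. By the symmetry of $\bH$, the selected value lies in a copy of
$\bK_{s,s}$. The later variables of the component have thresholds at most $s$,
and she takes each offer from the appropriate side of this copy.
\end{proof}

\section{Counting quantifiers on cliques and cycles}\label{sec:main}

\subsection{Cliques: proof of Theorem~\ref{thm:cliques}}

On a clique, any threshold other than $1$ simulates all larger thresholds.

\begin{lemma}\label{lem:up}
Let $2\leq j\leq i\leq n$, and let $\kappa$ state that $z_1,\ldots,z_{n-j},x$ are
pairwise adjacent. For every formula $\phi$ not involving the $z_l$, we have on
$\bK_n$
\begin{align}
\forall x\,\phi\ &\equiv\ \exists^{\geq j}z_1\ldots\exists^{\geq j}z_{n-j}\
\exists^{\geq j}x\ (\kappa\wedge\phi),\label{eq:forall}\\
\exists^{\geq i}x\,\phi\ &\equiv\ \forall z_1\ldots\forall z_{i-j}\
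\exists^{\geq j}x\ \big(E(z_1,x)\wedge\ldots\wedge E(z_{i-j},x)\wedge\phi\big).
\label{eq:up}
\end{align}
Hence $\{j,\ldots,n\}$-CSP$(\bK_n)$ reduces to $\{j\}$-CSP$(\bK_n)$.
\end{lemma}

\begin{proof}
Consider the right side of (\ref{eq:forall}). If $\phi$ holds for every colour,
Prover wins by always offering unused colours. If $\phi$ fails for a colour
$\alpha$, Adversary avoids $\alpha$ on the $z_l$, as he can since $j\geq 2$. Then
$\kappa$ is either violated or leaves exactly $j$ colours for $x$, one of them
$\alpha$, so Prover loses. Equivalence (\ref{eq:up}) says that a set has at least
$i$ elements iff at least $j$ remain whenever at most $i-j$ are deleted. For the
reduction, apply (\ref{eq:up}) and then (\ref{eq:forall}).
\end{proof}

Next we raise all thresholds by one, at the price of two extra colours. Let
$\Psi$ be a bipartite instance over $\bK_k$ with sides $U,V$. Form $\Psi^+$ by
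increasing every threshold by one, prefixing
$\exists^{\geq k+1}u_0\,\exists^{\geq k+1}v_0$, and joining $u_0$ to $v_0$, $u_0$
to all of $V$, and $v_0$ to all of $U$. This is again a bipartite instance, with
sides $U\cup\{u_0\}$ and $V\cup\{v_0\}$, and its least threshold is one more than
that of $\Psi$.

\begin{lemma}\label{lem:pad}
$\bK_k\models\Psi$ iff $\bK_{k+2}\models\Psi^+$.
\end{lemma}

\begin{proof}
Prover can and must ensure that $u_0,v_0$ receive distinct colours
$\alpha,\beta$, and by symmetry it does not matter which. Call the other $k$
colours \emph{ordinary}, and identify them with the vertices of $\bK_k$. The new
edges forbid $\beta$ on $U$ and $\alpha$ on $V$.

($\Rightarrow$) Prover follows her strategy for $\Psi$, adding $\alpha$ to each
offer on $U$ and $\beta$ to each offer on $V$. If Adversary selects the added
colour, she continues as though he had selected an ordinary colour of that
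offer. Edges with two ordinary colours are satisfied because she wins the
imagined play. All other edges are satisfied because each of $\alpha,\beta$
occurs on one side only.

($\Leftarrow$) A winning strategy for $\Psi^+$ never offers $\beta$ on $U$ or
$\alpha$ on $V$. So each offer of $t+1$ colours includes $t$ ordinary ones, and
offering just those wins on $\Psi$.
\end{proof}

\begin{proposition}\label{prop:hard-cliques}
If $1<j<n/2$, then $\{j\}$-CSP$(\bK_n)$ is {\rm Pspace}-complete.
\end{proposition}

\begin{proof}
Put $k=n-2(j-1)$, so that $k\geq 3$. Applying Lemma~\ref{lem:pad} $j-1$ times
turns a bipartite instance of QCSP$(\bK_k)$ into an equivalent instance of
$\{j,\ldots,n\}$-CSP$(\bK_n)$. Conclude by Proposition~\ref{prop:key} and
Lemma~\ref{lem:up}.
\end{proof}

\begin{proposition}\label{prop:easy-cliques}
If every member of $X$ exceeds $n/2$, then $X$-CSP$(\bK_n)$ is in~{\rm L}.
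\end{proposition}

\begin{proof}
If each variable $x$ has at most $n-t(x)$ predecessors, Prover wins by offering
colours not used on them. Otherwise choose $n-t(x)+1$ predecessors of some $x$.
Any two thresholds sum to at least $n+1$, so each of these predecessors has
threshold at least $n-t(x)+1$. Adversary can therefore give them distinct
colours, leaving only $t(x)-1$ colours for $x$. Thus it suffices to count
predecessors.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:cliques}}
Part (i) is Proposition~\ref{prop:easy-cliques}, which includes $n=1$, together
with Proposition~\ref{prop:easy-bipartite} for $n=2$. Part (ii) is in (F1). The
first case of (iii) is Proposition~\ref{prop:hard-cliques}. In the second case
$j\geq 2$, and (\ref{eq:forall}) reduces QCSP$(\bK_n)$ to
$\{1,j\}$-CSP$(\bK_n)$.
\end{proofof}

\subsection{Cycles: proof of Theorem~\ref{thm:cycles}}

Take $\Z_n$ as the vertex set of $\bC_n$, with $a$ adjacent to $a\pm 1$. Let $A$
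be the subgroup generated by $2$, and let $k=|A|$. Thus $k=n$ for odd $n$ and
$k=n/2$ for even $n$, and $k\geq 3$ unless $n=4$. For $\ell\geq 1$, let
$W_\ell(x,y)$ state that some walk of length $\ell$ leads from $x$ to $y$. It is
expressed by a path whose inner vertices are existentially quantified.

\begin{lemma}\label{lem:walks}
Let $n\neq 4$ and $a\in\Z_n$.
\begin{enumerate}[(a)]
\item If $2\leq j\leq k$, then $W_{j-1}(a,b)$ holds for exactly $j$ vertices $b$.
\item If $\ell\geq k-1$, then $W_\ell(a,b)$ holds iff $b\in a+\ell+A$.
\item If $a,b\in A$, then $W_{k-2}(a,b+k)$ holds iff $a\neq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walks of length $\ell$ from $a$ end at the vertices $a+\ell-2i$ with
$0\leq i\leq\ell$. Since $2$ has order $k$, this gives (a) and (b). For
$\ell=k-2$ the ends are $(a-2i)+k$ with $1\leq i\leq k-1$, which gives (c).
\end{proof}

\begin{proposition}\label{prop:easy-cycles}
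If $n\neq 4$ and $1\notin X$, then $X$-CSP$(\bC_n)$ is in {\rm L}.
\end{proposition}

\begin{proof}
We claim that $\bC_n\models\Psi$ iff every variable with a predecessor has
threshold $2$ and only one predecessor. This is checkable in L. If it holds,
Prover offers the two neighbours of the predecessor's value, or anything when
there is no predecessor. Conversely, one predecessor leaves at most two values
for $x$, so $t(x)=2$ is necessary. If $x$ has two predecessors, Adversary can give
them distinct values, as all thresholds are at least $2$. Since $n\neq 4$, these
values have at most one common neighbour, and Prover loses.
\end{proof}

\begin{proposition}\label{prop:hard-cycles}
If $n\neq 4$ and $2\leq j\leq k$, then $\{1,j\}$-CSP$(\bC_n)$ is
{\rm Pspace}-complete.
\end{proposition}

\begin{proof}
We first express quantification over the coset $z_0+A$ of a variable $z_0$:
\begin{align}
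(\exists x\in z_0+A)\ \phi(x)\ &\equiv\
\exists x\ \big(W_n(z_0,x)\wedge\phi(x)\big),\label{eq:coset-exists}\\
(\forall x\in z_0+A)\ \phi(x)\ &\equiv\
\exists^{\geq j}z_1\ldots\exists^{\geq j}z_n\
\Big(\bigwedge_{i=1}^{n}W_{j-1}(z_{i-1},z_i)\wedge\phi(z_n)\Big).
\label{eq:coset-forall}
\end{align}
Equivalence (\ref{eq:coset-exists}) follows from Lemma~\ref{lem:walks}(b). By
Lemma~\ref{lem:walks}(a), a formula
$\exists^{\geq j}z'\,(W_{j-1}(z,z')\wedge\theta)$ says that $\theta$ holds for
\emph{all} $z'$ with $W_{j-1}(z,z')$. So the right side of
(\ref{eq:coset-forall}) says that $\phi$ holds at the end of every walk of length
$n(j-1)$ from $z_0$. By Lemma~\ref{lem:walks}(b), these ends form $z_0+A$.

Now let $\Psi$ be a bipartite instance of QCSP$(\bK_k)$ with sides $U,V$, and let
$p,q$ be new variables. Using (\ref{eq:coset-exists}) and
(\ref{eq:coset-forall}), restrict the quantifiers of $U$ to $p+A$ and those of
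$V$ to $q+A$. Replace each atom $E(u,v)$ of $\Psi$ by $W_{k-2}(u,v)$. Call the
result $\Theta(p,q)$, and put
\[
\Psi':=\exists p\,\exists q\ \big(W_k(p,q)\wedge\Theta(p,q)\big).
\]
By rotational symmetry we may take $p=0$. Then $W_k(p,q)$ says that $q\in k+A$,
and for every such $q$ the variables of $U$ range over $A$ and those of $V$ over
$k+A$. Identify the vertices of $\bK_k$ with $A$, and represent the colour $a$ by
$a$ on $U$ and by $a+k$ on $V$. By Lemma~\ref{lem:walks}(c), $W_{k-2}(u,v)$ says
precisely that $u$ and $v$ represent different colours. Hence
$\bC_n\models\Psi'$ iff $\bK_k\models\Psi$, and Proposition~\ref{prop:key}
applies.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:cycles}}
In (i), Proposition~\ref{prop:easy-bipartite} covers $\bC_4=\bK_{2,2}$, as well
as even $n$ with $X\cap\{2,\ldots,n/2\}=\emptyset$.
Proposition~\ref{prop:easy-cycles} covers the rest. For odd $n$,
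Lemma~\ref{lem:walks}(c) says that $W_{n-2}$ is disequality on $\Z_n$. So
CSP$(\bK_n)$ reduces to CSP$(\bC_n)$, and (F1) gives (ii). In every other case
$n\neq 4$ and $\{1,j\}\subseteq X$ for some $2\leq j\leq k$, so
Proposition~\ref{prop:hard-cycles} gives (iii).
\end{proofof}

\section{The complexity of QCSP$(\bC_4^*)$}\label{sec:reflexive}

Let $\bC_4^*$ be $\bC_4$ with a loop at each vertex. The following is obtained in
\cite{MMS} from another retraction gadget, by way of counting quantifiers.

\begin{corollary}[\cite{MMS}]
QCSP$(\bC_4^*)$ is {\rm Pspace}-complete.
\end{corollary}

\begin{proof}
In $\bC_4^*$, the vertices $a$ and $b+2$ are adjacent iff $a\neq b$. Shifting the
values on $V$ by $2$ shows that a bipartite instance holds on $\bC_4^*$ iff it
holds on $\bK_4$. Apply Proposition~\ref{prop:key}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The hypothesis $j<n/2$ of Proposition~\ref{prop:hard-cliques} and the hypothesis
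$n\neq 4$ of Proposition~\ref{prop:hard-cycles} have the same meaning: each says
that the simulated colouring problem has $k\geq 3$ colours. For
$\{j\}$-CSP$(\bK_{2j})$ with $j\geq 2$, which Theorem~\ref{thm:cliques} leaves
out, our reduction has $k=2$ and yields nothing. Martin and Stacho \cite{MS}
showed that this problem is in P for $j=2$ and Pspace-complete for $j\geq 3$. We
ask whether their hardness result also has a short proof through bipartite
instances. By Lemmas~\ref{lem:up} and~\ref{lem:pad}, it would be enough to prove
$\{3,4,5,6\}$-CSP$(\bK_6)$ Pspace-hard on such instances.

\end{document}
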